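# Rank-maximal matchings: linear-time updates and a subcubic algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We maintain a rank-maximal matching of a bipartite graph with $m$ edges in $O(m)$ worst-case time per update and $O(m)$ space, whatever the number of ranks. Each update makes the fewest possible changes to the matching. This removes the term $\min(cn,n^2)$ from the update time of Ghosal, Kunysz and Paluch. Using the new update, we compute a rank-maximal matching from scratch in $O(mn^{2/3}\log^{1/3}n)$ time. The previous bound independent of the number of ranks was $O(mn)$. Both algorithms are deterministic and combinatorial.

## 1. Introduction

Let $G=(A\cup P,E)$ be a bipartite graph on applicants $A$ and posts $P$, with edge ranks in $\{1,\dots,r\}$. A matching is *rank-maximal* if it has as many rank-1 edges as possible, subject to this as many rank-2 edges as possible, and so on. Let $m=|E|$. We ignore isolated vertices, so the number $n$ of vertices is at most $2m$. Let $c$ be the largest rank used by a rank-maximal matching.

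**Previous results.** Nimbhorkar and Rameshwar [NR] update a rank-maximal matching in $O(c(m+n))$ time after a vertex or edge is inserted or deleted. The best bound we know of is $O(\min(cn,n^2)+m)$, due to Ghosal, Kunysz and Paluch [GKP], whose $n$ counts applicants. They use $O(n^2+m)$ space and make the fewest possible changes when a vertex arrives. Other updates are reduced to arrivals.

For the static problem, Irving, Kavitha, Mehlhorn, Michail and Paluch [IKMMP] obtain $O(\min(n,c\sqrt n)\,m)$ time; see also [KS, Mi]. Running their phases with almost-linear-time maximum flow [CKLPPS] gives $c\,m^{1+o(1)}$. When $c=\Theta(n)$, neither bound is better than $O(mn)$.

**New results.** An *update* replaces the ranked edges at one vertex by an arbitrary new set of ranked edges. This includes inserting or deleting a vertex or an edge, and rewriting a preference list.

**Theorem 1.** A rank-maximal matching can be maintained deterministically in $O(m)$ space and $O(m)$ worst-case time per update, where $m$ is the larger of the edge counts before and after the update. Among all rank-maximal matchings of the new graph, the new matching has the smallest symmetric difference with the old one.

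**Theorem 2.** A rank-maximal matching, together with the data structure of Theorem 1, can be computed deterministically in $O(mn^{2/3}\log^{1/3}n)$ time.

For sparse graphs with many ranks, Theorem 1 reduces the time and space bounds from quadratic to linear. Its update time is optimal as a function of $m$. Indeed, take a path with an odd number of vertices and all ranks equal. Attaching an extra vertex alternately at its two ends forces $\Omega(m)$ changes each time. We do not maintain the Edmonds–Gallai decompositions that [GKP] use as auxiliary data.

Theorem 2 reduces the bound for dense graphs from $O(n^3)$ to $O(n^{8/3}\log^{1/3}n)$. It improves on all the static bounds above when $c\ge n^{2/3+\varepsilon}$. For $c\le n^{2/3-\varepsilon}$, the flow-based bound remains better.

**Methods and credit.** We use dual solutions whose values are binary words. Building a dual one rank at a time is the approach of [KS, Mi]. We store the words in a shared tree of linear size, and show that a Hungarian-method shortest-path computation on them takes linear time. The sweep used for this is related to induced suffix sorting (see [Fi]) and to Knuth's generalization of Dijkstra's algorithm [Kn].

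For Theorem 2, we solve the problem exactly on all but a few vertices and then insert those using Theorem 1. The first part uses push–relabel [GT] and region growing [LR]. It allows each vertex a slack proportional to its degree, as in expander pruning [SW, SP].

**Model.** We use a word RAM with logarithmic word size. Only the order of the ranks matters. We assume that the edges of the input and of each update arrive sorted by rank; for polynomially bounded ranks, radix sort ensures this. By keeping a sorted list of the ranks in use, we can renumber them in linear time at each update. Thus $r=O(m)$.

## 2. Words and certificates

Order $\mathbb Z^r$ lexicographically. Let $\operatorname{lead}(z)$ be the first nonzero position of $z$, with $\operatorname{lead}(0)=\infty$. For $z,z'\ge0$,

$$\operatorname{lead}(z+z')=\min(\operatorname{lead}z,\operatorname{lead}z').\tag{1}$$

A *word* is an element of $\{0,1\}^r$. Give an edge of rank $k$ the weight $w_k=0^{k-1}1^{r-k+1}$. Coordinate $i$ of $w(M)$ counts the edges of $M$ of rank at most $i$. Hence the rank-maximal matchings are exactly the maximum-weight matchings. For a word $z$,

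$$w_k-z\ge0\iff k\le \operatorname{lead}z,\quad\text{and in that case }w_k-z\text{ is a word.}\tag{2}$$

We then call $z\mapsto w_k-z$ a *reflection of rank $k$*.

An assignment $y$ of words to the vertices is *feasible* if $y_u+y_v\ge w(uv)$ on every edge. An edge is *tight* if equality holds. A feasible $y$ is a *potential for $M$* if all edges of $M$ are tight. It is a *certificate for $M$* if, in addition, it vanishes on the unmatched vertices.

**Lemma 3.** If $y$ is feasible, every matching $M$ satisfies $w(M)\le\sum_v y_v$, with equality exactly when $y$ is a certificate for $M$. Consequently, if $y$ certifies some matching, it certifies exactly the rank-maximal matchings.

*Proof.* We have $w(M)\le\sum_{uv\in M}(y_u+y_v)\le\sum_vy_v$. The two equality conditions are the definition of a certificate. ∎

### Word trees

A *word tree* has a root labelled $\infty$. Every other node has a label in $\{1,\dots,r\}$ smaller than its parent's. The root has value $0$. A node labelled $k$ whose parent has value $z$ has value $w_k-z$. Different nodes may have equal values. We store each word as a pointer to a node.

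Call $j$ a *change* of a word $z$ if $z(j)\ne z(j-1)$, where $z(0)=0$. By induction, the labels from a node up to the root, excluding the root, list the changes of its value in increasing order. In particular, a node's label is the lead of its value.

A reflection of rank $k$ takes constant time: move to the parent if the label is $k$, and otherwise create a child labelled $k$. We use the following result of Alstrup and Holm [AH]. In a rooted tree, adding a leaf and finding the $j$-th ancestor of a node can both be supported in constant worst-case time, in linear space.

Define a *sweep* of a word tree as follows. Keep one stack for each label, and visit the root first. At the end of each visit, push every child of the visited node on the stack for its label. Then pop the next node from the nonempty stack with the largest label.

**Lemma 4.** A sweep visits all nodes in nondecreasing order of value. This remains true if, during a visit, leaves are added within the subtree of the visited node. It takes $O(N+r)$ time, where $N$ is the final number of nodes.

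*Proof.* Added leaves are treated exactly as if they had been present from the start. Children have smaller labels than their parents, so labels are visited in nonincreasing order. A larger label means a smaller value.

All parents of nodes labelled $k$ are visited before any node labelled $k$. By induction, these parents are visited in nondecreasing order of value. Both the stack and the map $z\mapsto w_k-z$ reverse this order. ∎

**Lemma 5.** After $O(N+r)$ preprocessing of a word tree with $N$ nodes, the values of any two nodes can be compared in constant time. If they differ, we also obtain their first differing position $i$, and the number of changes of each in positions $1,\dots,i$.

*Proof.* Let $\beta(x,x')$ be the length of the longest common prefix of the two lists of changes. If the $\beta$-th ancestors of $x$ and $x'$ are both the root, the values are equal. Otherwise $i$ is the smaller of these ancestors' labels. The word whose ancestor has label $i$ has $\beta+1$ changes up to $i$, and the other has $\beta$. These parities give the bits at $i$. So it suffices to compute $\beta$.

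Let $x_1,x_2,\dots$ be the sweep order, and put $b_j=\beta(x_{j-1},x_j)$. The words whose lists have a given prefix form a lexicographic interval. Therefore $\beta(x_s,x_t)=\min_{s<j\le t}b_j$ for $s<t$. Also, $\beta(x,x)$ is the depth of $x$.

Compute the $b_j$ from left to right. If the two labels differ, $b_j=0$. Otherwise $b_j$ is one plus the value of $\beta$ on the two parents, which both occur earlier.

It remains to support range minima on a growing array, and the usual block structure does this. Use blocks of about $\frac12\log_2N$ entries. For each position, store a bit mask of the suffix minima of its block up to that position. When a block is completed, store the minimum of the last $2^j$ blocks for every $j$. This takes $O(N)$ time in total and answers a query with $O(1)$ table lookups. ∎

## 3. Lowering a potential in linear time

Let $y$ be a potential for $M$. An *exit* of a vertex $v$ is a simple $M$-alternating path of tight edges starting at $v$, whose first edge, if any, is outside $M$. It must either have odd length and end at an unmatched vertex, or have even length and end at a vertex of potential $0$. Length zero is allowed.

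**Lemma 6.** Let $y$ be a potential for $M$, stored in a word tree with $N$ nodes, and choose one side of $G$. In $O(N+m+r)$ time, adding $O(m)$ nodes, we can compute a potential $y^*$ for $M$ such that $y^*=y$ on unmatched vertices and every matched vertex on the chosen side has an exit.

*Proof.* By symmetry, let the chosen side be $P$.

**Definition of $y^*$.** Form a digraph on the matched posts and a source $s$. Each arc $e$ has an *offer* $o(e)$. The arcs into a matched post $p$ are as follows.

- Each edge $ap\notin M$ gives an arc from $M(a)$, or from $s$ if $a$ is unmatched. Its offer is $w(ap)-y_a$, and its rank is that of $ap$.
- One further arc from $s$ has offer $0$.

Give $e$ the length $\sigma(e)=y_p-o(e)\ge0$. Arcs with negative offers are longer than the direct arc with offer $0$, so we omit them. By (2), the remaining offers are words, each obtained by at most one reflection.

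Let $D(p)$ be the distance from $s$ to $p$, with $D(s)=0$. For matched posts $p$, put

$$y^*_p=y_p-D(p),\qquad y^*_{M(p)}=y_{M(p)}+D(p).$$

Leave the unmatched vertices unchanged. Since $0\le D(p)\le y_p$, all values are nonnegative. The edges of $M$ remain tight.

The new offer of an arc $e=(q,p)$ is $o^*(e)=o(e)-D(q)$. If $e$ comes from an edge $ap$, this equals $w(ap)-y^*_a$. We have

$$y^*_p-o^*(e)=D(q)+\sigma(e)-D(p)\ge0.\tag{3}$$

So the edges that give arcs remain feasible. So do the edges with negative offers and the edges at unmatched posts, because applicants' values only increase.

Call $e$ *exact* if equality holds in (3). The arcs of a shortest-path tree are exact. Applying (2) along this tree shows that every $y^*_v$ is a word. Following the tree back from $p$ gives an exit of $p$. It remains to compute $y^*$.

**Leading positions.** Put $\lambda(e)=\operatorname{lead}\sigma(e)$ and $\delta(p)=\operatorname{lead}D(p)$. Lemma 5 gives every $\lambda(e)$. By (1), $\delta(p)$ is the maximum, over paths from $s$ to $p$, of the minimum $\lambda$ on the path. These bottleneck values are computed in $O(m+r)$ time by processing buckets in the order $\infty,r,\dots,1$.

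If $\delta(p)=\infty$, then $p$ and its mate keep their values. If $\delta(q)=j<\infty$ and $a=M(q)$, the words at $q$ and $a$ are unchanged before position $j$, and

$$y^*_q(j)=0,\qquad y^*_a(j)=1.\tag{4}$$

By (2), every edge at $a$ that is tight under $y^*$ then has rank at most $j$. This includes $aq$.

Every $D(p)$ and $\sigma(e)$ is a nonnegative difference of two words. Its first nonzero entry, if it has one, is therefore $1$.

**Useful arcs.** Call an arc $e=(q,p)$ with $i=\delta(p)<\infty$ *useful* if both of the following hold:

- one of $\delta(q)$ and $\lambda(e)$ equals $i$, and the other is larger;
- if $\delta(q)<\infty$, the rank of $e$ is at most $\delta(q)$.

We need three facts.

(a) *Every exact arc into a post $p$ with $\delta(p)=i<\infty$ is useful.* The nonnegative vectors $D(q)$ and $\sigma(e)$ have a sum beginning $0^{i-1}1$. This gives the first condition. The second is the remark after (4).

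(b) *If $e=(q,p)$ is useful and $j=\delta(q)<\infty$, then $o^*(e)$ is obtained from $y^*_q$ by two reflections of rank at most $j$. In particular, the two words agree from position $j$ on.* Let $a=M(q)$, and let $k\le j$ be the rank of $e$. The first reflection gives $y_a^*$. Since $o(e)\ge0$, we have $\operatorname{lead}y_a\ge k$. The words $y_a$ and $y^*_a$ agree before $j$, so $\operatorname{lead}y^*_a\ge k$. Hence the second reflection is valid.

(c) *If $e=(q,p)$ is useful, then $o^*(e)$ is a word that agrees with $y^*_p$ in positions $1,\dots,i$, where $i=\delta(p)$.* It is a word by (b), or because it equals $o(e)$. Both $D(q)+\sigma(e)$ and $D(p)$ begin $0^{i-1}1$, so the agreement follows from (3).

**Keys.** Let $i=\delta(p)<\infty$. Define the key $\kappa(p)$ by replacing the first $i$ bits of $y^*_p$ by zeros. For a useful arc $e$ into $p$, define $\kappa(e)$ from $o^*(e)$ in the same way.

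By (3) and (c), $\kappa(e)\le\kappa(p)$, with equality exactly when $e$ is exact. By (b), a useful arc $e=(q,p)$ with $\delta(q)=\delta(p)$ has $\kappa(e)=\kappa(q)$.

Compute the strongly connected components formed by the useful arcs on the posts with finite $\delta$. Since $\delta$ never increases along a useful arc, it is constant on each component. An arc $e=(q,p)$ inside a component therefore satisfies $\kappa(q)=\kappa(e)\le\kappa(p)$. So $\kappa$ is constant on the component, and all useful arcs inside it are exact.

The shortest-path tree enters every component by an exact arc, which is useful by (a). Consequently:

$$\text{among the useful arcs entering a component, any arc of largest key is exact.}\tag{5}$$

**The computation.** We *file* each useful arc $e$ entering a component at a node of value $\kappa(e)$. This node will be the one storing $o^*(e)$, or an ancestor of it.

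Suppose $e=(q,p)$ has $\delta(q)>\delta(p)=i$, and $o^*(e)$ is known. Then $\lambda(e)=i$. So Lemma 5, applied in advance to $o(e)$ and $y_p$, gives the number $t$ of changes of $o(e)$ up to position $i$. The word $o^*(e)$ agrees with $o(e)$ on these positions. Its bit $i$ is $0$, by (c) and (4). Its $t$-th ancestor is therefore the first node on its path to the root with label greater than $i$, and has value $\kappa(e)$. We file $e$ there.

Begin by filing the useful arcs with $\delta(q)=\infty$, for which $o^*(e)=o(e)$. Then sweep the tree. During the visit to a node $x$, *deliver* the arcs filed at $x$, including those filed during this visit.

Suppose the delivered arc $e=(q,p)$ is the last undelivered useful arc entering its component $W$. Let $i=\delta(p)$, and do the following.

1. Set $y^*_p=o^*(e)$.
2. Search $W$ from $p$, setting $y^*_{p'}=o^*(e')$ when a useful arc $e'$ first reaches $p'$. Use (b) to compute these offers and the values of the mates.
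3. For each useful arc $e'$ leaving $W$, compute $o^*(e')$ by (b). If its head has $\delta=i$, file it at $x$. Otherwise file it as described above.

The label of $x$ exceeds $i$, and all the reflections used have rank at most $i$. They start in the subtree of $x$ and cannot leave it. For the same reason, all arcs in step 3 are filed in the subtree of $x$.

Lemma 4 therefore applies: every filed arc is delivered, and deliveries occur in nondecreasing order of key. By (5), the arc $e$ is exact, so steps 1 and 2 are correct. By induction along a topological order, every component is processed. Each vertex and arc costs constant time. ∎

## 4. Proof of Theorem 1

We store $M$ and a certificate $y$ in a word tree. We show that if the tree has $N$ nodes, an update takes $O(N+m+r)$ time and leaves a tree with $O(m)$ nodes, whose labels are ranks of present edges.

By symmetry, suppose the update changes the edges at an applicant $a$, producing $G'$. Let $p=M(a)$. If $a$ is unmatched, let $p$ be a temporary isolated post. Put $M_0=M\setminus\{ap\}$ and $G_0=G-a-p=G'-a-p$. Then $y$ restricts to a certificate for $M_0$ in $G_0$. All exits below refer to $M_0$.

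**Step 1: lower the posts and rebuild the tree.** Apply Lemma 6 to the posts of $G_0$. Every post now has an exit, since unmatched posts have potential $0$. It follows that every vertex is connected by tight edges to a vertex of potential $0$.

Identify the tight edges using Lemma 5. Search them from the vertices of potential $0$, and rebuild each word by one reflection in a fresh tree. This tree has at most $n+1$ nodes.

**Step 2: restore $p$.** Add $p$ and its edges in $G'-a$. Using Lemma 5, set

$$y_p=\max\bigl(0,\ \max_{b}(w(bp)-y_b)\bigr),$$

where $b$ ranges over the neighbours of $p$ in $G'-a$. This is a word by (2), and $y$ is a potential for $M_0$.

The post $p$ has an exit $R_0$. If $y_p=0$, take the trivial path. Otherwise take a tight edge $pb$. If $b$ is matched, continue along its matching edge and then along an exit of $M_0(b)$. That exit cannot contain $b$, so the resulting path is simple.

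Thus $y$ is a certificate for $M_1=M_0\oplus R_0$ in $G'-a$.

**Step 3: lower the applicants.** Apply Lemma 6 to the applicants of $G'-a$, with the matching $M_0$. This leaves $\sum_vy_v=w(M_0)+y_p$ unchanged. By Lemma 3, $y$ is still a certificate for $M_1$.

Hence the edges of $R_0$, which lie in $M_0\cup M_1$, are still tight. If $R_0$ has even length, its last vertex is unmatched in $M_1$ and so has potential $0$. Therefore $R_0$ is still an exit.

**Step 4: restore $a$.** Add $a$ with its new edges, and define $y_a$ as in Step 2. The same argument gives an exit of $a$.

Now $y$ is a potential for $M_0$ in $G'$. It vanishes on all unmatched vertices except possibly $a$ and $p$, and both of these have exits.

**Step 5: change the matching.** If $ap$ is a tight edge of $G'$, then $y$ certifies $M$, and we keep $M$.

Otherwise, direct the tight edges outside $M_0$ from $A$ to $P$, and the edges of $M_0$ from $P$ to $A$. Exits of $a$ are directed away from $a$, and exits of $p$ are directed towards $p$. By breadth-first search, find shortest exits $R_a$ and $R_p$, and a shortest directed path $R_{ap}$ from $a$ to $p$. Put $|R_{ap}|=\infty$ if there is no such path.

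If $|R_{ap}|\le|R_a|+|R_p|$, let $R=R_{ap}$. Otherwise let $R=R_a\cup R_p$. In the second case the two exits are vertex-disjoint, since a common vertex would give a directed $a$–$p$ path of length at most $|R_a|+|R_p|$.

In both cases, $M'=M_0\oplus R$ is a matching of tight edges that covers every vertex of nonzero potential. So $y$ certifies $M'$.

**Minimality.** There is nothing to prove if we kept $M$. Otherwise, let $M''$ be any rank-maximal matching of $G'$. By Lemma 3, $y$ certifies it. In particular, neither $M'$ nor $M''$ contains $ap$.

Consider the components of $a$ and $p$ in $M_0\oplus M''$. These are paths of tight edges, possibly trivial. If they coincide, they form a directed $a$–$p$ path. If not, they are disjoint exits, because vertices unmatched in $M''$ have potential $0$. Thus $|M_0\oplus M''|\ge|R|$, and so $|M\oplus M''|\ge|M\oplus M'|$.

Every step takes $O(N+m+r)$ time, and only $O(m)$ nodes are added after the rebuilding in Step 1. ∎

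## 5. Proof of Theorem 2

**Proposition 7.** Let $L\ge1$ be an integer. In $O(mL^2\log n+m\sqrt n)$ time we can find a vertex set $X$ with $|X|\le26n/L$, a matching of $G-X$, and a certificate for it stored in a word tree.

Given this, insert the vertices of $X$ one at a time by Section 4. The first update reduces the tree to size $O(m)$; if $X$ is empty, perform one update that changes nothing. The total time is $O(mL^2\log n+m\sqrt n+mn/L)$. Taking $L=\lceil(n/\log n)^{1/3}\rceil$ proves Theorem 2.

To prove the proposition, let $V=A\cup P$, let $d(v)\ge1$ be the degree of $v$ in $G$, and set

$$Q=\lceil mL/n\rceil,\qquad K=\lceil L\log_2(3n)\rceil,\qquad \mu(v)=Q+d(v).$$

Functions on vertices extend to sets by summation. We have $\mu(V)=nQ+2m\le3nQ$ and $\mu(V)=O(mL)$.

### 5.1 A balanced assignment

We maintain a subgraph $H$ of $G$, with an integer *flow* $f(e)\ge0$ on each edge. Each vertex of $H$ has an integer *padding* $\varphi(v)\ge0$ and an integer *level* $h(v)\in[-K,K+1]$. Its *load* is $\ell(v)=\varphi(v)+\sum_{e\ni v}f(e)$. There are two invariants.

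**(B1)** Every edge $uv$ of $H$ has $h(u)+h(v)\ge0$. If $f(uv)>0$, then $h(u)+h(v)\le1$.

**(B2)** Loads lie in the following ranges.

| Level | Allowed load |
|---|---|
| $h(v)>0$ | $[Q,\ Q+d(v)]$ |
| $h(v)=0$ | $[Q-d(v),\ Q+d(v)]$ |
| $-K<h(v)<0$ | $[Q-d(v),\ Q]$ |
| $h(v)=-K$ | $[0,\ Q]$ |

Initially $H$ has all vertices and no edges, all levels are $-K$, and all loads are $0$. Edges with zero flow, and whole components, may be deleted at any time. We also use three operations.

- **Detach $v$.** For each edge $uv$, add $f(uv)$ to $\varphi(u)$ and $\varphi(v)$, and set $f(uv)=0$. No load changes.
- **Reset $v$.** Detach $v$ and set $h(v)=K$. If $\ell(v)<Q$, increase $\varphi(v)$ until $\ell(v)=Q$. Edges at $v$ can now be added with zero flow.
- **Repair.** Decrease one positive padding by $1$. Then, while some vertex $v$ violates (B2), apply the appropriate rule:
  - If $v$ is underloaded, increase $f$ by $1$ on an edge at $v$ with level sum $0$. If there is no such edge, decrease $h(v)$ by $1$.
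  - If $v$ is overloaded, decrease $f$ by $1$ on an edge at $v$ with positive flow and level sum $1$. If there is no such edge, increase $h(v)$ by $1$.

**Lemma 8.** These operations preserve the invariants. In a sequence with $\rho$ repairs, the repairs and resets take total time

$$O\Bigl(K\bigl(m+\rho+\textstyle\sum_{\text{resets}}d(v)\bigr)\Bigr).$$

This bound allows $O(d(v))$ time for every level change of $v$.

*Proof.* Detaching and resetting clearly preserve the invariants, and each repair rule preserves (B1).

During a repair, the loads differ from their values before the repair at just one *current* vertex, and there by $\pm1$. A flow change passes this difference to a neighbour and reverses its sign. A level change neither enlarges a violation nor reverses its direction. So only the current vertex can violate (B2), and only by one unit.

Levels stay in range. A vertex at level $-K$ cannot be underloaded. An overloaded vertex has an edge with positive flow, namely the one through which it became current. At level $K+1$, this edge has level sum $1$, so the vertex is not raised.

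A *reversal* is a pair of consecutive level changes of $v$ in opposite directions, with no reset of $v$ between them. Both changes cross the same two levels $j$ and $j+1$. The upper load limit at $j$ exceeds the lower limit at $j+1$ by exactly $d(v)$. So the loads of $v$ at the two changes differ by $d(v)+2$, and its loads at the starts of the respective repairs differ by at least $d(v)$.

A completed repair changes one load by one. Hence at least $d(v)$ repairs end at $v$ between the two changes. It follows that

$$\sum_v d(v)\cdot(\text{number of reversals of }v)\le\rho.$$

Between reversals and resets, $v$ changes level at most $2K+1$ times. This gives the claimed bound for level changes.

To count flow changes, assign the current vertex the number $2h(v)$ if its load difference is $+1$, and $1-2h(v)$ if it is $-1$. This number falls by $1$ at each flow change, rises by $2$ at each level change, and has range $O(K)$. So a repair makes at most $O(K)$ flow changes, plus two per level change. In particular, it terminates.

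Finally, keep at each vertex a list of the edges eligible for each rule. A flow change updates these lists in $O(1)$ time. A level change or reset of $v$ updates them in $O(d(v))$ time. ∎

### 5.2 Constructing the words

Replace each rank $k$ by $2k-1$ and use words of length $2r$. We write the words from left to right, two bits per stage.

Each vertex is *active* (in $H$), *frozen* or *discarded*. A frozen vertex repeats its last bit in all later positions. A vertex is *marked* once it has received a bit $1$. Stage $k=1,\dots,r$ proceeds as follows.

1. Let $F$ be the set of edges of original rank $k$ whose ends are both active and unmarked. Find a vertex cover of $F$ whose $\mu$-weight is at most twice the minimum; this takes $O(|F|)$ time [BE]. Reset its vertices, and add $F$ to $H$.
2. Repair until all active vertices have zero padding.
3. Choose the least $t\in\{0,\dots,K\}$ for which the sets of active vertices
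$$Z=\{v:|h(v)|<t\},\qquad S=\{v:|h(v)|=t\}$$
satisfy $\mu(S)\le\mu(Z)/L$. Let $U^+=\{v:h(v)>t\}$ and $U^-=\{v:h(v)<-t\}$. Detach and discard the vertices of $S$.
4. Do the following first for $C=U^+\cup(Z\cap A)$, and then for $C=U^+\cup(Z\cap P)$. Give the next bit $1$ to the vertices of $C$, and $0$ to the other active vertices. Delete from $H$ the edges with both ends in $C$.
5. Freeze $Z$, removing it and its edges from $H$.

A suitable $t$ exists. Otherwise level $0$ is nonempty, and the weight of $\{v:|h(v)|\le t\}$ grows by a factor greater than $1+1/L$ for each $t=1,\dots,K$. It would then exceed $(1+1/L)^KQ\ge3nQ\ge\mu(V)$.

By (B1), after step 3 every edge of $H$ has one of the types

$$U^-U^+,\qquad ZZ,\qquad ZU^+,\qquad U^+U^+.$$

So both sets $C$ are vertex covers of $H$. Let $H^\circ$ consist of the edges of the first two types. Each has exactly one end in each set $C$, and survives step 4. The edges of the last two types are deleted in step 4. They have level sum at least $2$, and hence zero flow.

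Thus $Z$ is a union of components in step 5, and the invariants are preserved. Every vertex of $Z$ is marked.

Let $T$ be the graph on the undiscarded vertices formed by the edges of $H$ and all edges removed in step 5 so far.

**Lemma 9.** At the end, the words $y$ are feasible on the subgraph of $G$ induced by the undiscarded vertices, and every edge of $T$ is tight.

*Proof.* Take an edge $uv$ of original rank $k$ with neither end discarded. If it was not in $F$ at stage $k$, one end was already marked. Then $y_u+y_v$ has a positive entry before position $2k-1$, so it exceeds $w(uv)$.

Otherwise, $y_u+y_v$ is $0$ before position $2k-1$. From there on its entries are $1$ until the edge is deleted in step 4, where the entry is $2$. If the edge is never deleted in step 4, it lies in $T$ and is tight. ∎

### 5.3 Few vertices are lost

**Lemma 10.** In each stage, put $g=(d(Z)+\mu(S))/Q$. For either set $C$, the graph $H^\circ$ has a matching of size at least $|C|-g$.

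*Proof.* Let $C^*$ be a minimum vertex cover of $H^\circ$. Consider the flow at the end of step 2, when there is no padding. An edge with positive flow at a vertex of $C\setminus C^*$ either leads to $S$ or lies in $H^\circ$. In the latter case its other end is in $C^*\setminus C$. Therefore

$$\ell(C\setminus C^*)\le\ell(C^*\setminus C)+\mu(S).$$

By (B2), loads are at least $Q$ on $U^+$ and at most $Q$ on $U^-$. On $Z$ they are within $d(v)$ of $Q$, since $t\le K$. Hence

$$Q\,|C\setminus C^*|\le Q\,|C^*\setminus C|+d(Z)+\mu(S).$$

So $|C^*|\ge|C|-g$, and König's theorem gives the matching. ∎

Let $\Delta$ be the minimum, over matchings of $T$, of the number of marked vertices of $T$ left unmatched. Initially $\Delta=0$. Adding edges does not increase $\Delta$. Discarding $S$ increases it by at most $|S|$. Freezing does not change it.

Each of the two rounds of step 4 increases $\Delta$ by at most $2g$. To see this, take a matching attaining $\Delta$ before the round. Since $H$ is a union of components of $T$, we can augment the part in $H$ to a maximum matching $M_H$ of $H$. No vertex becomes unmatched.

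Suppose $\alpha$ edges of $M_H$ have both ends in $C$, and $\gamma$ vertices of $C$ are unmatched. Since $C$ is a vertex cover, $|C|=|M_H|+\alpha+\gamma$. Since $H\supseteq H^\circ$, Lemma 10 gives $\alpha+\gamma\le g$. Marking $C$ and deleting those $\alpha$ edges creates at most $2\alpha+\gamma\le2g$ new unmatched marked vertices.

The sets $Z$ of different stages are disjoint. Summing over the stages gives

$$\sum|S|\le\frac{\sum\mu(S)}Q\le\frac{\mu(V)}{LQ}\le\frac{3n}L,\qquad \sum g\le\frac{2m}Q+\frac{3n}L\le\frac{5n}L.$$

So at the end $\Delta\le\sum|S|+4\sum g\le23n/L$.

We find a matching attaining $\Delta$ in $O(m\sqrt n)$ time. Using [HK], compute a matching of $T$ covering as many marked applicants as possible, and another covering as many marked posts as possible. By the Mendelsohn–Dulmage theorem [MD], their union contains a matching covering both these sets. It is found in linear time by choosing one of the two matchings on each component of the union.

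Let $X$ consist of the discarded vertices and the marked vertices left unmatched. Then $|X|\le26n/L$. By Lemma 9, $y$ is a certificate for this matching in $G-X$.

### 5.4 Running time

In each stage, every edge of $F$ has an end that is discarded or first marked in that stage. Thus $F$ is covered by the vertices that start the stage active and unmarked but do not end it so. These covers are disjoint for different stages. Consequently

$$\sum_{\text{resets}}\mu(v)\le2\mu(V).$$

Every load is at most $\mu(v)$. So resetting $v$ creates at most $2\mu(v)$ units of padding. Discarding $v$ leaves at most $\mu(v)$ units on other vertices. There are therefore at most $5\mu(V)$ repairs. By Lemma 8, steps 1 and 2 take $O(K\mu(V))$ time in total.

For step 3, keep the vertices of each level in a list, together with their total weight. Finding $t$ takes $O(K)$ time per stage, and $r=O(m)$. Each vertex is discarded or frozen at most once, at cost $O(d(v))$.

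In step 4 we record only changes of bits. Between stages, an active vertex has last bit $1$ exactly when its level is positive. So its bit can change only if it lies in $Z$ or its level changed during the stage. An edge acquires two ends with bit $1$ only when an end changes its bit. Scanning the edges at those vertices is covered by the bounds above.

Finally, each recorded list of changes becomes a path in a word tree. The total time is

$$O(K\mu(V)+m\sqrt n)=O(mL^2\log n+m\sqrt n).$$

This proves Proposition 7, and with it Theorem 2. ∎
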